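\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\hfill$\blacksquare$\medbreak}

\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\text{env}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\Hs}{{\mathcal{H}}}
\newcommand{\I}{{\mathcal{I}}}
\newcommand{\J}{{\mathcal{J}}}
\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\L}{{\mathcal{L}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\X}{{\mathcal{X}}}
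\newcommand{\Po}{P^{\circ}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title[$\ca$-envelopes of continuous product systems]{Tensor algebras of
continuous product systems and their $\ca$-envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a closed submonoid, with dense interior, of a locally compact group
$G$. For an arbitrary continuous product system of $\ca$-correspondences over
$P$, we give a formula for the norm of the $\ca$-envelope of the tensor
algebra, and we deduce that the envelope is the co-universal
gauge-equivariant quotient of the Toeplitz algebra. For $G=\bbZ$ the latter
statement is due to Katsoulis and Kribs \cite{KK}, and for discrete $G$ to
Sehnem \cite{Se2}. When $G$ is second countable and almost connected, we show
that the boundary of $P$ is an open subset of a homogeneous space $G/H$. In
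particular, the $\ca$-envelope of the semigroup algebra of $P$ is stably
isomorphic to $\ca_r(H)$.
\end{abstract}

\maketitle

\section{Introduction}

Sehnem proved in \cite[Theorem 5.1]{Se2} that, for a product system over a
submonoid of a \textit{discrete} group, the $\ca$-envelope of the tensor
algebra is the smallest quotient of the Toeplitz algebra which retains both
the coefficient algebra and the gauge coaction. Her theorem completed a line of
work that began with a single correspondence, in the papers of Muhly and Solel
\cite{MS}, Fowler, Muhly and Raeburn \cite{FMR} and Katsoulis and Kribs
\cite{KK}, and continued in \cite{DK, DKKLL, KKLL}; see also \cite{BBD}.
Product systems, however, first appeared with a continuous parameter. The
Toeplitz algebras of continuous semigroups include Arveson's spectral algebras
\cite{Arv2, Hi} and the Wiener-Hopf algebras of cones and Ore semigroups
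\cite{MR, RS, Su}, and as far as we know there has been no general
description of the $\ca$-envelope in that setting. The discrete proofs rest on
a conditional expectation onto a fixed point algebra, which is no longer
available. Arguments with the unique extension property meet a different
obstacle: direct sums turn into direct integrals, and these need not preserve
that property \cite{BD, DT}.

In this paper we identify the $\ca$-envelope for an \textit{arbitrary}
continuous product system over a closed submonoid $P$, with dense interior, of
an \textit{arbitrary} locally compact group $G$ (Theorem \ref{main}). The left
actions need not be faithful or compact, and we assume no Ore condition,
amenability or separability. We compute the norm of the envelope directly on
Fock space, and the gauge coaction and the co-universal property are then read
off from the formula.

We next ask what the envelope of the semigroup itself looks like. For a discrete
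semigroup it is the boundary quotient \cite{KKLL, Se2}, which can be a Cuntz
algebra. For connected groups the answer is much more rigid. If $G$ is second
countable and almost connected, then $P$ determines a closed subgroup $H$ so
that
\[
\cenv(\A\times_{\alpha}P)\simeq(\A\rtimes_{\alpha,r}H)\otimes\K(L^2(\Omega_P))
\]
for every action $\alpha$ of $G$ on a $\ca$-algebra $\A$, where $\Omega_P$ is
an open subset of $G/H$ (Theorem \ref{homog}). If $G$ is a connected semisimple
Lie group with finite centre, then $G/H$ is a finite cover of a flag manifold.

Several ideas are borrowed. The use of right creation operators in Lemma
\ref{isom} comes from \cite{KK}. The subspaces in our norm formula are measure
theoretic relatives of the modules by which Sehnem defines strong covariance
\cite{Se1, Se2}, and the idea of testing the envelope on such subspaces is
hers. Lemma \ref{thin} is a uniform version of an argument of Hilgert and Neeb
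\cite{HN}. The proof of Theorem \ref{homog} relies on Jaworski's theorem on
Poisson boundaries \cite{J}, which we apply to a random walk built in stages,
in the manner of \cite{KV, FHTV}. For semisimple groups, the link between
semigroups and flag manifolds goes back to San Martin and Tonelli \cite{ST}.

\section{Preliminaries}

Throughout, $G$ is a locally compact group with left Haar measure $|\cdot|$,
modular function $\Delta$ (so that $|Eg|=\Delta(g)|E|$) and left regular
representation $u$. We fix a closed submonoid $P\subseteq G$ whose interior
$\Po$ is dense in $P$. Then $P\Po$ and $\Po P$ are contained in $\Po$. The
boundary of $P$ is locally null, by \cite[Lemma 4.1]{RS} or by the case
$Y=Z=P^{-1}$ of Lemma \ref{thin}. Ideals of $\ca$-algebras are closed and
two-sided, and representations are non-degenerate.

\begin{defn}
A \textit{continuous product system} over $P$, with coefficients in a
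$\ca$-algebra $\A\neq0$, is a Banach bundle $\X=(\X_p)_{p\in P}$ of
non-degenerate $\ca$-correspondences over $\A$, with $\X_e=\A$, together with
an associative multiplication so that
\begin{itemize}
\item[(i)] the multiplication induces unitaries
$\X_p\otimes_{\A}\X_q\rightarrow\X_{pq}$, and is given by the module actions if
$p=e$ or $q=e$;
\item[(ii)] the multiplication and the inner product
$\langle\,\cdot\,|\,\cdot\,\rangle$ are continuous.
\end{itemize}
\end{defn}

We refer to \cite{FD} for Banach bundles, and recall that a continuous section
passes through every point of $\X$. For discrete $G$ this is the setting of
\cite{Se2}. Other examples are the trivial bundle $P\times\bbC$, the bundles
$\X_p=\overline{\theta_p(\A)\A}$ of point-norm continuous right actions
$\theta$ of $P$ by endomorphisms, and the product systems of $E_0$-semigroups
\cite{Sk}.

For $x\in\X_p$, the map $y\mapsto xy$ from $\X_r$ to $\X_{pr}$ has an adjoint
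$z\mapsto x^*z$, given by $x^*(x'y)=\langle x|x'\rangle y$. Approximating $z$
by sums of products of values of continuous sections, one sees that $x^*z$ is
jointly continuous in $x$ and $z$.

The \textit{Fock space} $\F$ is the completion of $C_c(P,\X)$ for the inner
product $\langle\xi|\eta\rangle=\int_P\langle\xi(r)|\eta(r)\rangle\,dr$. The
subspace $\Gamma\equiv C_c(\Po,\X)$ is dense in $\F$. For $x\in\X_p$ and
$\xi\in\Gamma$, define $x\xi,\,\xi x\in\Gamma$ by
\[
(x\xi)(r)=x\,\xi(p^{-1}r),\qquad(\xi x)(r)=\xi(rp^{-1})\,x,
\]
with the value $0$ where these expressions are undefined. Both sections depend
continuously on $x$ in the uniform norm, with supports locally in a fixed
compact set. The \textit{creation operator} $t(x)\in\L(\F)$ is given by
$t(x)\xi=x\xi$, and its adjoint by $(t(x)^*\xi)(r)=x^*\xi(pr)$. The map $t$ is
$*$-strongly continuous, $t(x)t(y)=t(xy)$, and $t(x)^*t(z)=t(x^*z)$ for
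$z\in\X_{pr}$. For $f\in\Gamma$ we put $t(f)=\int_Pt(f(p))\,dp$. Then
$\|t(f)\|\leq\|f\|_1$ and
\begin{equation}\label{mult}
t(x)t(f)=t(xf),\qquad t(f)t(x)=\Delta(p)^{-1}t(fx),\qquad x\in\X_p.
\end{equation}

\begin{defn}
The \textit{tensor algebra} $\T^+_{\X}$ is the norm closure of $t(\Gamma)$. The
\textit{Toeplitz algebra} $\T_{\X}$ is the $\ca$-algebra that it generates. We
write $\T_0$ for the dense $*$-subalgebra generated by $t(\Gamma)$.
\end{defn}

Consider sections $f_i=\psi\xi$, where $\xi$ is a continuous section of norm at
most $1$ whose value at $e$ runs through an approximate unit of $\A$, and
$\psi\in C_c(\Po)$ is a probability density supported sufficiently close to
$e$. By (\ref{mult}), these give a contractive approximate unit $(t(f_i))$ for
$\T^+_{\X}$, which is then an approximate unit for $\T_{\X}$
\cite[Lemma 2.1.7]{BL}. Similarly
$t(f)f_i=\int\Delta(q)^{-1}ff_i(q)\,dq$ tends to $f$ in $\F$, and so
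\begin{equation}\label{range}
f\in\overline{t(f)\F},\qquad f\in\Gamma.
\end{equation}
It follows from (\ref{mult}) and the existence of this approximate unit that
$t$ is a strictly continuous map from $\X$ into $M(\T_{\X})$. We extend
representations of $\T_{\X}$ to $M(\T_{\X})$ without change of notation.

If $\pi$ is a representation of $\A$ on $\Hs_{\pi}$, we set
$\F_{\pi}=\F\otimes_{\pi}\Hs_{\pi}$, and $T_{\pi}=T\otimes1$ for $T\in\L(\F)$.
The map $T\mapsto T_{\pi}$ is faithful when $\pi$ is. For a Borel set
$E\subseteq G$, let $M_E$ be the projection on $\F_{\pi}$ given by
multiplication with the indicator function of $E\cap P$. Vectors in its range
are said to be \textit{supported in} $E$. For $x\in\X_p$ we have
\begin{equation}\label{shift}
t(x)_{\pi}M_E=M_{pE}\,t(x)_{\pi},\qquad
t(x)^*_{\pi}M_E=M_{p^{-1}E}\,t(x)^*_{\pi}.
\end{equation}

The formula $(W\xi)(r,g)=\xi(r,r^{-1}g)$ defines a unitary $W$ on
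$\F_{\pi}\otimes L^2(G)$. It commutes with each $M_E\otimes1$, and
$W(t(x)_{\pi}\otimes1)W^*=t(x)_{\pi}\otimes u_p$. Taking $\pi$ faithful, we
obtain the \textit{gauge coaction}
\[
\delta:\T_{\X}\longrightarrow M(\T_{\X}\otimes\ca_r(G)),\qquad
\delta(t(f))=\int_Pt(f(p))\otimes u_p\,dp,
\]
which is implemented by $W$ on every $\F_{\pi}\otimes L^2(G)$. (Tensor products
of $\ca$-algebras are minimal.) A surjective $*$-homomorphism
$\sigma:\T_{\X}\rightarrow\B$ is \textit{equivariant} if there is a
$*$-homomorphism $\delta_{\B}:\B\rightarrow M(\B\otimes\ca_r(G))$ with
$\delta_{\B}\circ\sigma=(\sigma\otimes\id)\circ\delta$. It is \textit{faithful
on $\A$} if the map $a\mapsto\sigma(t(a))\in M(\B)$ is injective.

\section{Main Result}

The first lemma lets us replace a compact subset of $G$ by a finite one, at the
cost of a set of small measure.

\begin{lem}\label{thin}
Let $K\subseteq G$ be compact and $\epsilon>0$. There is a finite set
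$F\subseteq G$ with the following property. If $Y,Z\subseteq G$ satisfy
$YP^{-1}\subseteq Y$, $ZP^{-1}\subseteq Z$ and $F\cap Z\subseteq Y$, then
$|K\cap(\overline{Z}\setminus Y^{\circ})|<\epsilon$.
\end{lem}

\Prf Let $V$ be a compact neighbourhood of $e$ on which $\Delta\geq1/2$, and
let $n>2|KV|/\epsilon$. Choose $a\in\Po$ with $a,a^2,\dots,a^n\in V$. The open
set $N=\Po\cap a(\Po)^{-1}$ is non-empty, as it contains all points of $\Po$
near $e$. By compactness there is a finite set $F$ which meets $gN$ for every
$g\in K$.

Let $Y,Z$ be as in the statement and put
$D=K\cap(\overline{Z}\setminus Y^{\circ})$. Suppose that $g$ and $ga^k$ both
belong to $D$, for some $k\geq1$, and pick $h\in F\cap gN$. Then
\[
h\in ga(\Po)^{-1}\subseteq ga^k(\Po)^{-1}\subseteq\overline{Z}(\Po)^{-1}
\subseteq Z,
\]
so that $h\in Y$. But now $g\in h(\Po)^{-1}\subseteq Y^{\circ}$, which is
impossible. Hence $Da,\dots,Da^n$ are disjoint subsets of $KV$, and
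$n|D|/2\leq|KV|$.
\bx

For a non-zero ideal $I\subseteq\A$ and an irreducible representation $\pi$ of
$\A$, define
\begin{gather*}
S(I)=\{s\in P\mid I\X_s\neq0\},\qquad
U(I)=\overline{S(I)P^{-1}}\setminus(\Po)^{-1},\\
U(\pi)=\bigcap\,\{U(I)\mid\pi(I)\neq0\}.
\end{gather*}
The sets $U(I)$ and $U(\pi)$ are closed in $G$. One should think of $rU(\pi)$
as the set of those $g$ for which a vector of $\F_{\pi}$ located at $r$ has not
yet entered $gP$, but may still do so under right creation operators. For a
compact set $K\subseteq G$ and $\epsilon>0$, let
\[
E_{\pi}(K,\epsilon)=\{r\in P\mid|K\cap rU(\pi)|<\epsilon\},\qquad
Q_{\pi}(K,\epsilon)=M_{E_{\pi}(K,\epsilon)}.
\]
Since $|K\cap rU(\pi)|$ is continuous in $r$, the set $E_{\pi}(K,\epsilon)$ is
open in $P$. It decreases as $K$ grows and $\epsilon$ shrinks. We now set
\begin{equation}\label{formula}
\|T\|_{\partial}=\inf_{K,\epsilon}\ \sup_{\pi}\
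\|T_{\pi}Q_{\pi}(K,\epsilon)\|,\qquad T\in\T_{\X},
\end{equation}
where $\pi$ ranges over the irreducible representations of $\A$. The same
formula, with ampliations of the projections, defines $\|\cdot\|_{\partial}$ on
$M_n(\T_{\X})$.

\begin{lem}\label{seminorm}
The set $\J=\{T\in\T_{\X}\mid\|T\|_{\partial}=0\}$ is an ideal, and
$\|\cdot\|_{\partial}$ is the quotient norm of $M_n(\T_{\X}/\J)$, for every
$n\in\bbN$.
\end{lem}

\Prf The infimum in (\ref{formula}) is a decreasing limit, so
$\|\cdot\|_{\partial}$ is a seminorm dominated by the norm. If $C\subseteq G$
is compact, then
\[
P\cap CE_{\pi}(C^{-1}K,\epsilon)\subseteq E_{\pi}(K,\epsilon).
\]
In view of (\ref{shift}), for every $T\in M_n(\T_0)$ and every $K$ there is
therefore a compact set $K'$, independent of $\pi$, so that $T_{\pi}$ maps the
range of $Q_{\pi}(K',\epsilon)$ into that of $Q_{\pi}(K,\epsilon)$. This gives
$\|T'T\|_{\partial}\leq\|T'\|_{\partial}\|T\|_{\partial}$, first for
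$T\in M_n(\T_0)$ and then, by continuity, for all $T$. Also
$\|T\|_{\partial}^2\leq\|T^*T\|_{\partial}$, because $\|TQ\|^2\leq\|T^*TQ\|$
for any projection $Q$. Thus $\|\cdot\|_{\partial}$ is a $\ca$-seminorm on
$M_n(\T_{\X})$, and its kernel is $M_n(\J)$.
\bx

We write $\O_{\X}\equiv\T_{\X}/\J$, and we denote the quotient map by $q$. The
next lemma shows that the sets $E_{\pi}(K,\epsilon)$ are large enough. It takes
over the role played in \cite{KK} by the addition of tails.

\begin{lem}\label{settle}
Let $I\subseteq\A$ be a non-zero ideal, $K\subseteq G$ compact and
$\epsilon>0$. There exist $s\in P$ and an irreducible representation $\pi$ of
$\A$ so that $I$ acts non-trivially on $\X_s\otimes_{\pi}\Hs_{\pi}$ and
$s\in E_{\pi}(K,\epsilon)$.
\end{lem}

\Prf Let $F$ be as in Lemma \ref{thin}. The set $S(I)$ contains $e$. Choose
$s\in S(I)$ for which $F\cap sP^{-1}$ has as many elements as possible, and let
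$I'$ be the non-zero ideal spanned by $\langle\X_s|I\X_s\rangle$. The identity
\[
\langle xy\,|\,ax'y'\rangle=\langle y\,|\,\langle x|ax'\rangle y'\rangle,
\qquad x,x'\in\X_s,\ y,y'\in\X_r,\ a\in I,
\]
shows that $sr\in S(I)$ whenever $r\in S(I')$. For such $r$ we have
$srP^{-1}\supseteq sP^{-1}$, and so $F\cap srP^{-1}=F\cap sP^{-1}$ by the
choice of $s$. Hence Lemma \ref{thin} applies to $Y=sP^{-1}$ and
$Z=sS(I')P^{-1}$, and gives $|K\cap sU(I')|<\epsilon$. Any irreducible $\pi$
with $\pi(I')\neq0$ has the required properties.
\bx

\begin{lem}\label{isom}
The map $q$ is completely isometric on $\T^+_{\X}$.
\end{lem}

\Prf Let $T\in M_n(\T^+_{\X})$ and $0<c<\|T\|$. Choose
$\zeta\in\Gamma^{(n)}$ with $\|T\zeta\|>c\|\zeta\|$, and let $C$ be its
support. The selfadjoint element
\[
b=\langle T\zeta|T\zeta\rangle-c^2\langle\zeta|\zeta\rangle\in\A
\]
has a non-zero positive part. Let $I$ be the ideal that this positive part
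generates.

Given $K$ and $\epsilon$, apply Lemma \ref{settle} to $I$, $C^{-1}K$ and
$\epsilon$ to obtain $s$ and $\pi$. Let $\pi'$ be the representation of $\A$ on
$\X_s\otimes_{\pi}\Hs_{\pi}$. Since $\pi'(I)\neq0$, there is a vector $v$ with
$\langle v|\pi'(b)v\rangle>0$, that is,
\[
\|T_{\pi'}(\zeta\otimes v)\|>c\,\|\zeta\otimes v\|.
\]
Right creation defines an isometry
\[
R:\F_{\pi'}\longrightarrow\F_{\pi},\qquad
R(\xi\otimes(y\otimes h))=\Delta(s)^{-1/2}\,\xi y\otimes h,
\]
which satisfies $R\,t(x)_{\pi'}=t(x)_{\pi}R$ for all $x\in\X$. So
$\eta=R^{(n)}(\zeta\otimes v)$ satisfies $\|T_{\pi}\eta\|>c\|\eta\|$. Moreover
$\eta$ is supported in $Cs\subseteq E_{\pi}(K,\epsilon)$. Therefore
$\|T\|_{\partial}\geq c$.
\bx

In the other direction, we show that on the range of $Q_{\pi}(K,\epsilon)$ an
extension of the Fock representation has almost no freedom.

\begin{lem}\label{rigid}
Let $T\in\T_0$ and $\gamma>0$. There exist $K$ and $\epsilon$ with the
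following property. Suppose that $\pi$ is an irreducible representation of $\A$
and that $\rho$ is a representation of $\T_{\X}$, on a Hilbert space containing
$\F_{\pi}$, with
\begin{equation}\label{extension}
\rho(t(x))\xi=t(x)_{\pi}\xi,\qquad x\in\X,\ \xi\in\F_{\pi}.
\end{equation}
Then $\|\rho(T)\xi-T_{\pi}\xi\|\leq\gamma\|\xi\|$ for all $\xi$ in the range of
$Q_{\pi}(K,\epsilon)$.
\end{lem}

\Prf Let $\pi$ and $\rho$ be as above. Integrating (\ref{extension}), we see
that $\rho(B)$ and $B_{\pi}$ agree on $\F_{\pi}$ for all $B\in\T^+_{\X}$.

\textit{Step 1: one adjoint.} Let $x\in\X_p$ and let
$N=\{r\in P\mid p\notin rU(\pi)\}$. We claim that $\rho(t(x)^*)$ and
$t(x)^*_{\pi}$ agree on all vectors supported in $N$.

If $f\in\Gamma$ and $t(x)^*t(f)\in\T^+_{\X}$, then the two operators agree on
$t(f)_{\pi}\F_{\pi}$. By (\ref{range}) they agree on $f\otimes h$, for all
$h\in\Hs_{\pi}$. Now $N$ is the union of the relatively open sets $p\Po$ and
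\[
N_I=\{r\in P\mid r^{-1}p\notin\overline{S(I)P^{-1}}\},\qquad\pi(I)\neq0.
\]
By a partition of unity, it is enough to consider vectors $f\otimes h$ with
$f\in\Gamma$ supported in one of these sets.

If $\supp f\subseteq p\Po$, then $t(x)^*t(f)=t(f')$, where $f'(r)=x^*f(pr)$,
and we are done. Suppose that $\supp f\subseteq N_I$. As $\pi$ is irreducible,
$\pi(I)\Hs_{\pi}$ spans a dense subspace of $\Hs_{\pi}$, so we may replace $f$
by $fb$ with $b\in I$. If $r\in N_I$ and $y\in\X_r$, then the sections
$t(yb)\xi$, $\xi\in\Gamma$, vanish off $rS(I)$. This set is disjoint from $pP$,
so $t(x)^*t(yb)=0$. Hence $t(x)^*t(fb)=0$, and the claim is proved.

\textit{Step 2: words.} Let $w=w_m\cdots w_1$, where $w_j$ is either $t(x_j)$
or $t(x_j)^*$, with $x_j\in\X_{p_j}$. Put $k_j=-1$ in the first case and
$k_j=1$ in the second, and let $g_0=e$ and $g_j=p_1^{k_1}\cdots p_j^{k_j}$. Let
\[
B=\{r\in P\mid g_j\in rU(\pi)\text{ for some }1\leq j\leq m\},
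\]
and assume that $\xi$ is supported in $P\setminus B$. By (\ref{shift}), the
vector $(w_{j-1}\cdots w_1)_{\pi}\xi$ is supported in
$g_{j-1}^{-1}(P\setminus B)$. Every $r$ in this set satisfies
$p_j^{k_j}=g_{j-1}^{-1}g_j\notin rU(\pi)$. Using (\ref{extension}) when
$k_j=-1$ and Step 1 when $k_j=1$, we obtain $\rho(w)\xi=w_{\pi}\xi$ by
induction. Consequently, for an arbitrary $\xi\in\F_{\pi}$,
\begin{equation}\label{word}
\|\rho(w)\xi-w_{\pi}\xi\|\leq2\|x_1\|\cdots\|x_m\|\,\|M_B\xi\|.
\end{equation}

\textit{Step 3: integration.} We may assume that $T=T_m\cdots T_1$, where $T_j$
is $t(f_j)$ or $t(f_j)^*$, with $f_j\in\Gamma$. Then $T$ is the integral, over
$\mathbf{p}=(p_1,\dots,p_m)\in P^m$, of words as in Step 2 with $x_j=f_j(p_j)$.
Let $d\mu=\prod_j\|f_j(p_j)\|\,dp_j$. The image of $\mu$ under
$\mathbf{p}\mapsto g_j(\mathbf{p})$ has a density which is a multiple of a
convolution of functions in $C_c(G)$. So there are a compact set $K$ and a
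constant $c$, depending only on $f_1,\dots,f_m$, with
\[
\mu\{\mathbf{p}\mid r\in B(\mathbf{p})\}\leq c\,|K\cap rU(\pi)|,\qquad r\in P.
\]
The set of pairs $(\mathbf{p},r)$ with $r\in B(\mathbf{p})$ is closed. Let
$\xi$ be in the range of $Q_{\pi}(K,\epsilon)$ and let
$\nu_{\xi}(E)=\|M_E\xi\|^2$. By (\ref{word}), the Cauchy-Schwarz inequality and
Fubini's theorem,
\begin{align*}
\|\rho(T)\xi-T_{\pi}\xi\|^2
&\leq4\|\mu\|\int\nu_{\xi}(B(\mathbf{p}))\,d\mu(\mathbf{p})\\
&\leq4c\|\mu\|\int|K\cap rU(\pi)|\,d\nu_{\xi}(r)
\leq4c\|\mu\|\,\epsilon\,\|\xi\|^2.
\end{align*}
It remains to take $\epsilon$ small.
\bx

The following lemma is Fell's absorption principle in the form that we need;
compare \cite[Section 3]{Se2}.

\begin{lem}\label{fell}
If $\sigma:\T_{\X}\rightarrow\B$ is a surjective $*$-homomorphism which is
faithful on $\A$, then $(\sigma\otimes\id)\circ\delta$ is completely isometric
on $\T^+_{\X}$.
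\end{lem}

\Prf Represent $\B$ faithfully on $\Hs$, and let $\pi(a)=\sigma(t(a))$ for
$a\in\A$. The formula $V(\xi\otimes h)(r)=\sigma(t(\xi(r)))h$, $r\in P$,
defines an isometry $V$ of $\F_{\pi}$ into
$L^2(P,\Hs)\subseteq\Hs\otimes L^2(G)$. For $x\in\X_p$ it satisfies
$Vt(x)_{\pi}=(\sigma(t(x))\otimes u_p)V$. Hence $V$ intertwines $T_{\pi}$ with
$(\sigma\otimes\id)(\delta(T))$, for all $T\in\T^+_{\X}$. Since $\pi$ is
faithful, the lemma follows.
\bx

Recall that an ideal of $\T_{\X}$ is a \textit{boundary ideal} if the
corresponding quotient map is completely isometric on $\T^+_{\X}$. The largest
boundary ideal is the \textit{Shilov ideal}, and the quotient by it is the
\textit{$\ca$-envelope} $\cenv(\T^+_{\X})$. See \cite{Arv1, Ha}, and
\cite[Section 4.3]{BL} for algebras with a contractive approximate unit.

\begin{thm}\label{main}
Let $P$ be a closed submonoid, with dense interior, of a locally compact group
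$G$, and let $\X$ be a continuous product system over $P$.
\begin{itemize}
\item[(i)] The Shilov ideal of $\T^+_{\X}$ is $\J$. Thus
$\cenv(\T^+_{\X})=\O_{\X}$, with norm given by \textup{(\ref{formula})}.
\item[(ii)] The quotient map $q:\T_{\X}\rightarrow\O_{\X}$ is faithful on $\A$
and equivariant, and $\delta_{\O_{\X}}$ is injective.
\item[(iii)] If $\sigma:\T_{\X}\rightarrow\B$ is equivariant and faithful on
$\A$, then $q$ factors through $\sigma$.
\end{itemize}
\end{thm}

\Prf (i) By Lemma \ref{isom}, $\J$ is a boundary ideal. Let $\I$ be any
boundary ideal and let $\pi$ be irreducible. The map $T+\I\mapsto T_{\pi}$,
$T\in\T^+_{\X}$, is a completely contractive homomorphism. Unitize it \cite{Me}
and apply the theorems of Arveson and Stinespring. This yields a
$*$-homomorphism $\rho$ of $\T_{\X}$, vanishing on $\I$ and acting on a Hilbert
space containing $\F_{\pi}$, so that $\rho(T)$ compresses to $T_{\pi}$ for
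$T\in\T^+_{\X}$. Since $t(f_i)_{\pi}\rightarrow1$ strongly, $\F_{\pi}$ lies in
the essential subspace of $\rho$, and we may take $\rho$ non-degenerate. Then
$\rho(t(x))=\lim_i\rho(t(xf_i))$ compresses to $t(x)_{\pi}$, for every
$x\in\X$. Applying this also to $\langle x|x\rangle\in\X_e$, we get
\[
\|\rho(t(x))\xi\|^2=\langle\xi\,|\,\rho(t(\langle x|x\rangle))\xi\rangle
=\|t(x)_{\pi}\xi\|^2,\qquad\xi\in\F_{\pi}.
\]
So (\ref{extension}) holds. For $T\in\T_0$ and $\gamma>0$, Lemma \ref{rigid}
now provides $K$ and $\epsilon$, independent of $\pi$, with
\[
\|T_{\pi}Q_{\pi}(K,\epsilon)\|\leq\|\rho(T)\|+\gamma\leq\|T+\I\|+\gamma.
\]
Hence $\|T\|_{\partial}\leq\|T+\I\|$ on $\T_0$, and by continuity on $\T_{\X}$.
In particular $\I\subseteq\J$.

(iii) Lemma \ref{fell} and part (i) give
$\ker\sigma\subseteq\ker((\sigma\otimes\id)\circ\delta)\subseteq\J$.

(ii) If $a\in\A$ and $q(t(a))=0$, then
$t(a)\T^+_{\X}\subseteq\J\cap\T^+_{\X}=0$ and so $t(a)=0$. Thus $a$ annihilates
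every continuous section on $\Po$. By continuity it does so at $e$, and $a=0$.
Lemma \ref{fell} and part (i) now show that
$\ker((q\otimes\id)\circ\delta)\subseteq\J$. We must prove the reverse
inclusion.

Let $\phi=\langle\eta_1|\,\cdot\,\eta_2\rangle$, where $\eta_1,\eta_2$ are unit
vectors in $L^2(G)$, and put $T^{\phi}=(\id\otimes\phi)(\delta(T))$. If $T$ is
a product as in Step 3 above, then $T^{\phi}$ is obtained by inserting the
factor $\phi(u_{g_m(\mathbf{p})}^*)$ in the integral that represents $T$. On
the compact support of the integrand, this factor is a uniform limit of sums of
products of continuous functions of the separate variables. Hence
$T^{\phi}\in\T_{\X}$ for all $T\in\T_{\X}$. Since $W$ commutes with
$Q_{\pi}(K,\epsilon)\otimes1$,
\[
\|(T^{\phi})_{\pi}Q_{\pi}(K,\epsilon)\|\leq
\|W(T_{\pi}\otimes1)W^*(Q_{\pi}(K,\epsilon)\otimes1)\|
=\|T_{\pi}Q_{\pi}(K,\epsilon)\|.
\]
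So if $T\in\J$, then $q(T^{\phi})=0$ for all $\phi$, which means that
$(q\otimes\id)(\delta(T))=0$.
\bx

Part (iii) contains a gauge invariant uniqueness theorem.

\begin{cor}
A surjective $*$-homomorphism $\sigma:\O_{\X}\rightarrow\B$ is an isomorphism
if and only if $\sigma\circ q$ is equivariant and faithful on $\A$.
\end{cor}

\begin{rem}
For discrete $G$, Theorem \ref{main} gives another proof of Sehnem's theorem
that the $\ca$-envelope carries the gauge coaction. For $P=\bbZ_+$, formula
(\ref{formula}) becomes
\[
\|T\|_{\partial}=\max\Big\{\lim_n\|TQ_n\|,\
\sup_{\pi(\ker\phi_{\X})\neq0}\|T_{\pi}\|\Big\},
\]
where $Q_n$ is the projection onto $\bigoplus_{k\geq n}\X_k$ and $\phi_{\X}$ is
the left action on $\X_1$. By (ii), (iii) and \cite[Proposition 7.14]{Ka},
$\O_{\X}$ is then Katsura's Cuntz-Pimsner algebra, and we recover
\cite[Theorem 3.7]{KK} for non-degenerate correspondences.
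\end{rem}

\section{Semigroups in connected groups}

From now on $G$ is second countable. Let $\alpha$ be a continuous action of $G$
on $\A$. Then $\A\times P$ is a continuous product system, with
\[
(a,p)(b,r)=(a\alpha_p(b),pr),\qquad
\langle(a,p)|(b,p)\rangle=\alpha_p^{-1}(a^*b).
\]
Its tensor algebra is the \textit{semicrossed product} $\A\times_{\alpha}P$.
Concretely, let $\kappa_{\pi}$ be the regular representation of
$\A\rtimes_{\alpha}G$ on $L^2(G,\Hs_{\pi})$ induced by $\pi$. Then
$\F_{\pi}=L^2(P,\Hs_{\pi})$, and $t(f)_{\pi}$ is the restriction of
$\kappa_{\pi}(f)$ to this invariant subspace. For $\A=\bbC$ we get the
\textit{semigroup algebra} $\A(P)$ of left convolution operators on $L^2(P)$.
All the left actions are faithful, so every $U(\pi)$ is equal to
\[
U\equiv\overline{PP^{-1}}\setminus(\Po)^{-1}.
\]
Note that $pU\subseteq U$ for $p\in P$.

A \textit{ray} is a sequence $\mathbf{s}=(s_n)$ in $G$ with
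$s_{n+1}\in s_n\Po$. The sets $s_nU$ then decrease, and we call the ray
\textit{generic} if $|K\cap s_nU|\rightarrow0$ for every compact $K$. Generic
rays exist. Indeed, given $s_n$, $K$ and $\epsilon$, Lemma \ref{settle}
provides $p\in P$ with $|s_n^{-1}K\cap pU|<\epsilon$, and we may take any
$s_{n+1}\in s_np\Po$. To a ray we attach the open set
\[
\omega(\mathbf{s})=\bigcup_ns_nP^{-1}=\bigcup_ns_n(\Po)^{-1}\subseteq G.
\]
Thus $g\in\omega(\mathbf{s})$ if and only if $s_n\in g\Po$ for all large $n$.

Let $\Omega_0$ be the collection of the sets $\omega(\mathbf{s})$, with
$\mathbf{s}$ generic. Through indicator functions, we view $\Omega_0$ inside
the unit ball of $L^{\infty}(G)$, with the weak$^*$ topology and the action of
$G$ by left translation. It is $G$-invariant. Put
\[
\Omega=\overline{\Omega_0}\setminus\{0\},\qquad
\Omega_P=\{y\in\Omega\mid y|_P\neq0\}.
\]
Then $\Omega$ is a second countable, locally compact $G$-space, $\Omega_P$ is
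open in $\Omega$, and $P\Omega_P\subseteq\Omega_P$. Countably many translates
of $P$ cover $G$, so $G\Omega_P=\Omega$. Let $D$ be the weak$^*$ closure of
$\Omega_P$.

\begin{lem}\label{space}
\textup{(i)} If $\omega\in\Omega_0$ and $g\in G$, then $g\in\omega$ if and only
if $\omega\in g\Omega_P$.

\textup{(ii)} $D$ is a compact subset of $\Omega$. If $\mathbf{s}$ is generic,
then the sets $s_nD$ decrease to $\{\omega(\mathbf{s})\}$.

\textup{(iii)} Every $G$-orbit in $\Omega$ is dense.
\end{lem}

\Prf (i) If $g\in\omega$, then the open set $\omega$ meets $g\Po$, and so
$|\omega\cap gP|>0$. If $\omega$ meets $gP$, then $g\in\omega P^{-1}=\omega$.

(ii) By (i), each $\omega\in\Omega_0\cap\Omega_P$ contains $e$, and therefore
$P^{-1}\subseteq\omega\subseteq PP^{-1}$. These points are dense in $D$, so
$1_{P^{-1}}\leq y\leq1_{PP^{-1}}$ for all $y\in D$. Hence $0\notin D$, and any
two elements of $s_nD$ agree almost everywhere off $s_nU$. Finally,
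$\omega(\mathbf{s})\in s_nD$ by (i).

(iii) Every orbit meets $D$. By (ii), its closure contains $\Omega_0$.
\bx

Given a probability measure $\mu$ on $\Po$, let $b_1,b_2,\dots$ be independent
with law $\mu$, and let $w_n=b_1\cdots b_n$. Then $\mathbf{w}=(w_n)$ is a
random ray.

\begin{lem}\label{walk}
There is an absolutely continuous probability measure $\mu$ on $\Po$ for which
$\mathbf{w}$ is almost surely generic. If $\Omega$ has no open orbit, then
$\mu$ can be chosen so that, in addition,
\[
\Prob(\omega(\mathbf{w})\in Gy)\leq1/2\qquad\text{for every }y\in\Omega.
\]
\end{lem}

\Prf Let $(L_k)_{k\geq1}$ be an increasing sequence of compact sets whose
interiors cover $G$. Let $(c_k)_{k\geq1}$ be the probability vector
proportional to $(2^{-k^2})$, and choose $N_k$ with
$(1-c_k)^{N_k}\leq2^{-k}$. We construct compact sets
$B_k^+,B_k^-\subseteq\Po$ of positive measure by induction on $k$. Let $C_k$ be
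the compact set of all products of at most $N_k$ elements of
$\bigcup_{j<k}(B_j^+\cup B_j^-)$, the empty product included. We require that
\begin{equation}\label{deep}
|L_k\cap wbU|<1/k,\qquad w\in C_k,\ b\in B_k^+\cup B_k^-,
\end{equation}
and, if $\Omega$ has no open orbit, that
\begin{equation}\label{split}
L_kwB_k^+D\cap wB_k^-D=\emptyset,\qquad w\in C_k.
\end{equation}

To achieve this, put $L=C_k^{-1}L_kC_k$ and pick generic rays
$\mathbf{s}^{\pm}$ with $\omega(\mathbf{s}^{\pm})\in\Omega_P$. If there is no
open orbit, then the compact set $L\omega(\mathbf{s}^+)$ has empty interior,
and we pick $\omega(\mathbf{s}^-)$ outside it. For large $n$ we have
$s_n^{\pm}\in\Po$ and $|C_k^{-1}L_k\cap s_n^{\pm}U|<1/k$. If there is no open
orbit we also have $Ls_n^+D\cap s_n^-D=\emptyset$ for large $n$, by Lemma
\ref{space}(ii). All these conditions are open in $(s_n^+,s_n^-)$, so small
compact neighbourhoods $B_k^{\pm}$ of $s_n^{\pm}$ will do.

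Let $\mu$ be the law of the following random step. Choose a level $k$ with
probability $c_k$, choose a sign by a fair coin, and then choose a point of
$B_k^{\pm}$ according to normalized Haar measure. Let $\tau_k$ be the time of
the first step of level at least $k$. Let $\mathcal{E}_k$ be the event that
$\tau_k\leq N_k$ and that this step has level exactly $k$. Then
\[
1-\Prob(\mathcal{E}_k)\leq(1-c_k)^{N_k}+c_k^{-1}\sum_{j>k}c_j\leq2^{1-k}.
\]
So, almost surely, $\mathcal{E}_k$ occurs for all large $k$. On $\mathcal{E}_k$
we have $w_{\tau_k-1}\in C_k$, and (\ref{deep}) gives
$|L_k\cap w_{\tau_k}U|<1/k$. Hence $\mathbf{w}$ is almost surely generic. Note
that $\omega(\mathbf{w})=\lim_nw_nz$ for any fixed $z\in D$, so that
$\omega(\mathbf{w})$ is measurable.

Assume now (\ref{split}). Let $y\in\Omega$, let $K\subseteq G$ be compact, and
take $k$ so large that $KK^{-1}\subseteq L_k$. For each $w\in C_k$, at most one
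of the two sets $wB_k^{\pm}D$ meets $Ky$. On $\mathcal{E}_k$, the point
$\omega(\mathbf{w})$ belongs to $w_{\tau_k-1}B_k^{\pm}D$, where the sign is
that of the step at time $\tau_k$. Conditionally on $\mathcal{E}_k$ and on
$w_{\tau_k-1}$, this sign is uniformly distributed. Therefore
$\Prob(\omega(\mathbf{w})\in Ky)\leq1/2+2^{1-k}$. Let $k\rightarrow\infty$, and
then let $K$ exhaust $G$.
\bx

We will use the following two facts about Poisson boundaries. Let $\mu$ be an
absolutely continuous probability measure on $G$. Equip $G^{\bbN}$ with the law
of $(g,gw_1,gw_2,\dots)$, where $g$ is independent of the steps and its law is
equivalent to Haar measure. The group $G$ acts by left translation on the
algebra of shift-invariant elements of $L^{\infty}(G^{\bbN})$.
\begin{itemize}
\item[(a)] If $G$ is almost connected, then this algebra is equivariantly
isomorphic to $L^{\infty}(G/H_0)$ for a closed subgroup $H_0$ (Jaworski
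\cite[Corollary 4.7]{J}; see also \cite{JR}). No moment condition on $\mu$ is
needed.
\item[(b)] If $G$ is a connected semisimple Lie group with finite centre, then
$H_0$ is an open subgroup of a minimal parabolic subgroup (Furstenberg
\cite{Fu}; see also \cite{Az}).
\end{itemize}

\begin{lem}\label{transitive}
If $G$ is almost connected, then $G$ acts transitively on $\Omega$, and
$\Omega=\Omega_0$. Moreover, some point of $\Omega$ is fixed by a subgroup
$H_0$ as in \textup{(a)}.
\end{lem}

\Prf Take $\mu$ as in Lemma \ref{walk}. The map
$\mathbf{s}\mapsto\omega(\mathbf{s})\in\Omega$ is defined almost everywhere on
$G^{\bbN}$, and it is shift-invariant and equivariant. By (a), it corresponds
to a measurable map $\theta:G/H_0\rightarrow\Omega$ which induces the same
measure class on $\Omega$ and satisfies, for each $g$, $\theta(gz)=g\theta(z)$
for almost all $z$. By Fubini's theorem there is a point $z$ for which this
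identity holds for almost all $g$. It follows that the stabilizer of $z$, a
conjugate of $H_0$, fixes $y=\theta(z)$. It also follows that $\theta$ takes
its values in $Gy$ almost everywhere, and so $\omega(\mathbf{w})\in Gy$ almost
surely.

By Lemma \ref{walk}, $\Omega$ must have an open orbit. By Lemma
\ref{space}(iii), there is no other orbit. Since $\Omega_0$ is invariant and
non-empty, it equals $\Omega$.
\bx

It remains to connect $\Omega$ with the $\ca$-envelope, and here formula
(\ref{formula}) is used. Let $\pi$ be the direct sum of one irreducible
representation of $\A$ from each equivalence class, and write
$\kappa=\kappa_{\pi}$. Fix a generic ray $\mathbf{s}$ and put
$\omega=\omega(\mathbf{s})$. The set $\omega^{-1}$ is the increasing union of
the open sets $\Po s_n^{-1}$, and it is invariant under left multiplication by
$P$.

\begin{lem}\label{model}
There is a representation $\rho$ of $\T_{\X}$ on $L^2(\omega^{-1},\Hs_{\pi})$
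so that $\rho(t(f))$ is the restriction of $\kappa(f)$, for all $f\in\Gamma$.
Its kernel is $\J$.
\end{lem}

\Prf Let $\pi_n=\pi\circ\alpha_{s_n}$. The formula
$(R_n\xi)(g)=\Delta(s_n)^{1/2}\xi(gs_n)$ defines an isometry $R_n$ of
$\F_{\pi_n}$ onto the subspace $L^2(Ps_n^{-1},\Hs_{\pi})$ of
$L^2(\omega^{-1},\Hs_{\pi})$, and $R_nt(f)_{\pi_n}=\kappa(f)R_n$. The
projections $R_nR_n^*$ increase to $1$. So the $*$-homomorphisms
$T\mapsto R_nT_{\pi_n}R_n^*$ converge $*$-strongly on $t(\Gamma)$, and hence on
$\T_{\X}$. Let $\rho$ be their limit.

For $T\in\T^+_{\X}$ we have $\rho(T)R_1=R_1T_{\pi_1}$. Hence $\ker\rho$ is a
boundary ideal, and $\ker\rho\subseteq\J$ by Theorem \ref{main}. Conversely,
let $\xi$ be supported in a compact set $C\subseteq\omega^{-1}$, and fix $K$
and $\epsilon$. For large $n$, the vector $R_n^*\xi$ is supported in
$Cs_n\subseteq P$, and $|K\cap cs_nU|\leq|C^{-1}K\cap s_nU|<\epsilon$ for all
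$c\in C$. Therefore $\|\rho(T)\xi\|\leq\|T\|_{\partial}\|\xi\|$ for all
$T\in\T_{\X}$, and $\J\subseteq\ker\rho$.
\bx

\begin{thm}\label{homog}
Let $P$ be a closed submonoid, with dense interior, of a second countable,
almost connected, locally compact group $G$. Then there are a closed subgroup
$H\subseteq G$ and a non-empty, relatively compact, $P$-invariant open set
$\Omega_P\subseteq G/H$ so that:
\begin{itemize}
\item[(i)] for $g,h\in G$, the sets $gP$ and $hP$ meet if and only if
$g\Omega_P$ and $h\Omega_P$ meet;
\item[(ii)] for every continuous action $\alpha$ of $G$ on a $\ca$-algebra
$\A$,
\[
\cenv(\A\times_{\alpha}P)\simeq(\A\rtimes_{\alpha,r}H)\otimes\K(L^2(\Omega_P)).
\]
\end{itemize}
For $H$ one may take the stabilizer of $\omega(\mathbf{s})$, where $\mathbf{s}$
is any generic ray.
\end{thm}

\Prf Let $H$ be the stabilizer of $\omega=\omega(\mathbf{s})$. By Lemma
\ref{transitive} and the open mapping theorem for transitive actions,
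$gH\mapsto g\omega$ is a homeomorphism of $G/H$ onto $\Omega=\Omega_0$. We give
$\Omega$ a quasi-invariant measure.

(i) If $r\in gP\cap hP$, then $r\Omega_P\subseteq g\Omega_P\cap h\Omega_P$. If
$\omega(\mathbf{s}')\in g\Omega_P\cap h\Omega_P$, then $s'_n\in gP\cap hP$ for
large $n$, by Lemma \ref{space}(i).

(ii) For a bounded Borel function $\phi$ on $\Omega$, let $m(\phi)$ be
multiplication by $g\mapsto\phi(g\omega)$ on $L^2(G,\Hs_{\pi})$. Let $\B$ be
the closed span of the operators $m(\phi)\kappa(f)$, with
$\phi\in C_0(\Omega)$ and $f\in C_c(G,\A)$. This is the image of
$C_0(G/H,\A)\rtimes G$ in the representation induced from the regular
representation of $\A\rtimes_{\alpha}H$. By Green's theorem
\cite[Section 2]{Gr} (see also \cite[Chapter 4]{W}), a Borel section of
$G\rightarrow G/H$ gives a unitary from $L^2(G,\Hs_{\pi})$ onto
$L^2(H,\Hs_{\pi})\otimes L^2(\Omega)$ which carries $\B$ onto
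$(\A\rtimes_{\alpha,r}H)\otimes\K(L^2(\Omega))$, and $m(\phi)$ to
multiplication by $\phi$ on the second factor.

By Lemma \ref{space}(i), $Q=m(1_{\Omega_P})$ is the projection onto
$L^2(\omega^{-1},\Hs_{\pi})$. The corner $Q\B Q$ is isomorphic to
$(\A\rtimes_{\alpha,r}H)\otimes\K(L^2(\Omega_P))$, and it is the closed span of
the operators
\begin{equation}\label{generators}
m(\phi)\kappa(f)m(\psi),\qquad\phi,\psi\in C_c(\Omega_P),\ f\in C_c(G,\A).
\end{equation}
By Theorem \ref{main} and Lemma \ref{model}, we need only show that
$\rho(\T_{\X})=Q\B Q$. If $\phi\in C_c(\Omega)$ equals $1$ on $D$, then
$\rho(t(f))=Qm(\phi)\kappa(f)Q$ for $f\in\Gamma$. This gives one inclusion.

For the other, let $V_p$ be the restriction of $1\otimes u_p$ to the range of
$Q$, for $p\in P$. Multiplication by $V_p$ on either side preserves
$\rho(t(\Gamma))$, and the products are norm continuous in $p$. So
$p\mapsto V_p$ is a strictly continuous map into $M(\rho(\T_{\X}))$. We have
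$V_pV_p^*=m(1_{p\Omega_P})$. For $\chi\in C_c(\Po)$, Lemma \ref{space}(i)
therefore gives
\[
\int\chi(p)V_pV_p^*\,dp=m(\widehat{\chi}),\qquad\text{where }\
\widehat{\chi}(y)=\int\chi(p)y(p)\,dp.
\]
The functions $\widehat{\chi}$ belong to $C_0(\Omega_P)$ and have no common
zero in $\Omega_P$. They also separate its points. Indeed, if
$\omega'\in\Omega_P$, then the restriction of $1_{\omega'}$ to $P$ determines
the set $\omega'\cap P$, by Lemma \ref{space}(i), and
$\omega'=(\omega'\cap P)P^{-1}$. By the Stone-Weierstrass theorem,
$m(C_0(\Omega_P))\subseteq M(\rho(\T_{\X}))$.

Now consider an operator as in (\ref{generators}), and let $g\in\supp f$ and
$y=\omega(\mathbf{s}')\in\supp\psi$. If $gy\in\supp\phi$, then $gy\in\Omega_P$.
So for large $n$ the element $p=s'_n$ satisfies
\[
p\in\Po,\qquad gp\in\Po,\qquad y\in p\Omega_P.
\]
For this $p$, the conditions persist in a neighbourhood of $(g,y)$. After
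splitting $f$ and $\psi$ by partitions of unity, we may therefore assume one of
two things. Either $(\supp f)(\supp\psi)$ misses $\supp\phi$, and the operator
is $0$; or there is $p\in P$ with $(\supp f)p\subseteq\Po$ and
$\supp\psi\subseteq p\Omega_P$. In the second case
$\kappa(f)(1\otimes u_p)=\kappa(f')$ for some $f'\in\Gamma$, and
$m(\psi)=V_pV_p^*m(\psi)$. Hence
\[
m(\phi)\kappa(f)m(\psi)=m(\phi)\,\rho(t(f'))\,V_p^*\,m(\psi)\in\rho(\T_{\X}),
\]
as required.
\bx

\begin{cor}
Let $G$, $P$ and $H$ be as in Theorem \ref{homog}.
\begin{itemize}
\item[(i)] If any two principal right ideals of $P$ meet, then $PP^{-1}$ is an
open subgroup of $G$ and $\cenv(\A(P))\simeq\ca_r(PP^{-1})$. Otherwise
$\cenv(\A(P))\simeq\ca_r(H)\otimes\K(\ell^2)$.
\item[(ii)] If $G$ is a connected semisimple Lie group with finite centre, then
$H$ is an open subgroup of a parabolic subgroup.
\end{itemize}
\end{cor}

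\Prf (i) Suppose that $\Omega_P$ has at least two points. By Lemma
\ref{space}(ii), it is then infinite, and there are $p,r\in P$ with
$p\Omega_P\cap r\Omega_P=\emptyset$. Thus $pP\cap rP=\emptyset$ and
$L^2(\Omega_P)\simeq\ell^2$. Suppose instead that $\Omega_P$ is a single point.
By Theorem \ref{homog}(i), any two principal right ideals meet, and the
stabilizer of this isolated point is $PP^{-1}$.

(ii) By Lemma \ref{transitive} and (b), the Lie algebra of $H$ contains a
minimal parabolic subalgebra. So it is parabolic, and $H$ is open in its
normalizer.
\bx

\begin{rem}
Almost connectedness cannot be dropped from Theorem \ref{homog}. For the free
monoid on two generators the envelope is the Cuntz algebra $\O_2$. It has no
trace, and so it is not stably isomorphic to the reduced $\ca$-algebra of any
subgroup of the free group.
\end{rem}

Since a single generic ray determines $H$, the envelope can be computed in
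practice. We end with an example for which the Ore condition fails.

\begin{cor}
Let $P$ be the monoid of matrices in $SL_n(\bbR)$, $n\geq2$, all of whose
minors are non-negative. Then $\cenv(\A(P))\simeq\ca(H)\otimes\K(\ell^2)$,
where $H$ is the group of upper triangular matrices in $SL_n(\bbR)$ with
positive diagonal.
\end{cor}

\Prf The totally positive matrices form an open subset of $SL_n(\bbR)$ which is
dense in $P$ \cite{Pi}. Let $a$ be one of them. For $1\leq k<n$, let $C_k$ be
the closed positive orthant of $\bigwedge^k\bbR^n$. By Perron's theorem, the
cones $a^jC_k$ decrease to a half-line $\bbR_+v_k$, with $v_k\in C_k^{\circ}$.
By the Gantmacher-Krein theorem \cite{Pi}, $v_k$ is the exterior product of the
first $k$ vectors of a suitable eigenbasis of $a$.

If $g^{-1}v_k\in C_k^{\circ}$ for all $k$, then $g^{-1}a^j$ is totally positive
for large $j$, and so $g\in a^j(\Po)^{-1}$. If $g\in\overline{a^jPP^{-1}}$,
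then $g^{-1}$ maps some unit vector of $a^jC_k$ into $C_k$; when this holds for
all $j$, we get $g^{-1}v_k\in C_k$. Thus $\bigcap_ja^jU$ lies in the null set
of those $g$ for which a coordinate of some $g^{-1}v_k$ vanishes. So the ray
$(a^j)$ is generic. If $g\in a^jP^{-1}$, then
$v_k\in a^jC_k^{\circ}\subseteq gC_k^{\circ}$. Hence the set attached to the
ray is
\[
\omega=\{g\mid v_k\in gC_k^{\circ}\text{ for all }k\}.
\]
If $h$ preserves each half-line $\bbR_+v_k$, then $h\omega=\omega$. Conversely,
if $h\omega=\omega$, then $h^{-1}a^j\in\omega$ for all $j$, and so
$hv_k\in\bigcap_ja^jC_k=\bbR_+v_k$. The stabilizer of $\omega$ therefore
consists of the matrices which are upper triangular, with positive diagonal, in
the eigenbasis of $a$. This group is amenable and not open, so the result
follows from Theorem \ref{homog}.
\bx

\begin{thebibliography}{99}

\bibitem{Arv1} W. Arveson, \textit{Subalgebras of $\ca$-algebras}, Acta Math.
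\textbf{123} (1969), 141--224.

\bibitem{Arv2} W. Arveson, \textit{Continuous analogues of Fock space II: the
spectral $\ca$-algebra}, J. Funct. Anal. \textbf{90} (1990), 138--205.

\bibitem{Az} R. Azencott, \textit{Espaces de Poisson des groupes localement
compacts}, Lecture Notes in Math. \textbf{148}, Springer, 1970.

\bibitem{BD} B. Bilich and A. Dor-On, \textit{Arveson's hyperrigidity
conjecture is false}, arXiv:2404.05018.

\bibitem{BL} D. Blecher and C. Le Merdy, \textit{Operator algebras and their
modules}, Oxford University Press, 2004.

\bibitem{BBD} K. Brix, C. Bruce and A. Dor-On, \textit{Normal coactions extend
to the $\ca$-envelope}, Adv. Math. \textbf{493} (2026), 110921.

\bibitem{DKKLL} A. Dor-On, E. Kakariadis, E. Katsoulis, M. Laca and X. Li,
\textit{$\ca$-envelopes for operator algebras with a coaction and co-universal
$\ca$-algebras for product systems}, Adv. Math. \textbf{400} (2022), 108286.

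\bibitem{DK} A. Dor-On and E. Katsoulis, \textit{Tensor algebras of product
systems and their $\ca$-envelopes}, J. Funct. Anal. \textbf{278} (2020),
108416.

\bibitem{DT} A. Dor-On and I. Thompson, \textit{The Hao-Ng isomorphism theorem
for reduced crossed products}, arXiv:2505.00587.

\bibitem{FD} J. Fell and R. Doran, \textit{Representations of $*$-algebras,
locally compact groups, and Banach $*$-algebraic bundles}, Vol. 1, Academic
Press, 1988.

\bibitem{FMR} N. Fowler, P. Muhly and I. Raeburn, \textit{Representations of
Cuntz-Pimsner algebras}, Indiana Univ. Math. J. \textbf{52} (2003), 569--605.

\bibitem{FHTV} J. Frisch, Y. Hartman, O. Tamuz and P. Vahidi Ferdowsi,
\textit{Choquet-Deny groups and the infinite conjugacy class property}, Ann. of
Math. \textbf{190} (2019), 307--320.

\bibitem{Fu} H. Furstenberg, \textit{A Poisson formula for semi-simple Lie
groups}, Ann. of Math. \textbf{77} (1963), 335--386.

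\bibitem{Gr} P. Green, \textit{The structure of imprimitivity algebras}, J.
Funct. Anal. \textbf{36} (1980), 88--104.

\bibitem{Ha} M. Hamana, \textit{Injective envelopes of operator systems}, Publ.
Res. Inst. Math. Sci. \textbf{15} (1979), 773--785.

\bibitem{HN} J. Hilgert and K.-H. Neeb, \textit{Wiener-Hopf operators on
ordered homogeneous spaces I}, J. Funct. Anal. \textbf{132} (1995), 86--118.

\bibitem{Hi} I. Hirshberg, \textit{$\ca$-algebras of Hilbert module product
systems}, J. Reine Angew. Math. \textbf{570} (2004), 131--142.

\bibitem{J} W. Jaworski, \textit{Random walks on almost connected locally
compact groups: boundary and convergence}, J. Anal. Math. \textbf{74} (1998),
235--273.

\bibitem{JR} W. Jaworski and C. R. E. Raja, \textit{The Choquet-Deny theorem
and distal properties of totally disconnected locally compact groups of
polynomial growth}, New York J. Math. \textbf{13} (2007), 159--174.

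\bibitem{KV} V. Kaimanovich and A. Vershik, \textit{Random walks on discrete
groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{KKLL} E. Kakariadis, E. Katsoulis, M. Laca and X. Li, \textit{Boundary
quotient $\ca$-algebras of semigroups}, J. London Math. Soc. \textbf{105}
(2022), 2136--2166.

\bibitem{KK} E. Katsoulis and D. Kribs, \textit{Tensor algebras of
$\ca$-correspondences and their $\ca$-envelopes}, J. Funct. Anal. \textbf{234}
(2006), 226--233.

\bibitem{Ka} T. Katsura, \textit{Ideal structure of $\ca$-algebras associated
with $\ca$-correspondences}, Pacific J. Math. \textbf{230} (2007), 107--145.

\bibitem{Me} R. Meyer, \textit{Adjoining a unit to an operator algebra}, J.
Operator Theory \textbf{46} (2001), 281--288.

\bibitem{MR} P. Muhly and J. Renault, \textit{$\ca$-algebras of multivariable
Wiener-Hopf operators}, Trans. Amer. Math. Soc. \textbf{274} (1982), 1--44.

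\bibitem{MS} P. Muhly and B. Solel, \textit{Tensor algebras over
$\ca$-correspondences: representations, dilations, and $\ca$-envelopes}, J.
Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{Pi} A. Pinkus, \textit{Totally positive matrices}, Cambridge
University Press, 2010.

\bibitem{RS} J. Renault and S. Sundar, \textit{Groupoids associated to Ore
semigroup actions}, J. Operator Theory \textbf{73} (2015), 491--514.

\bibitem{ST} L. San Martin and P. Tonelli, \textit{Semigroup actions on
homogeneous spaces}, Semigroup Forum \textbf{50} (1995), 59--88.

\bibitem{Se1} C. Sehnem, \textit{On $\ca$-algebras associated to product
systems}, J. Funct. Anal. \textbf{277} (2019), 558--593.

\bibitem{Se2} C. Sehnem, \textit{$\ca$-envelopes of tensor algebras of product
systems}, J. Funct. Anal. \textbf{283} (2022), 109707.

\bibitem{Sk} M. Skeide, \textit{Dilation theory and continuous tensor product
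systems of Hilbert modules}, in: Quantum probability and infinite dimensional
analysis, QP--PQ \textbf{15}, World Scientific, 2003, 215--242.

\bibitem{Su} S. Sundar, \textit{$\ca$-algebras associated to topological Ore
semigroups}, arXiv:1408.4242.

\bibitem{W} D. Williams, \textit{Crossed products of $\ca$-algebras}, Math.
Surveys Monogr. \textbf{134}, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
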